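\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A minimum principle for the wavelet Galerkin operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the wavelet Galerkin operator of a Lipschitz low-pass
filter $m_0$ with finitely many zeros. A theorem of Dutkay lists all
solutions of
$$Rh=\lambda h,\quad h\in C(\T),\quad |\lambda|=1$$
in terms of the cycles of $m_0$. We give a short elementary proof. One
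minimum principle for lower semicontinuous functions shows both that
the listed functions are continuous and that the list is complete.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Weighted averages over the preimages of a point are used in ergodic
theory to study $g$-measures (\cite{Kea72}), in probability as
transition operators (\cite{CoRa90}), and in wavelet theory to test
orthogonality (\cite{Law91}, \cite{Dau92}, \cite{BraJo}). For an
integer $N\geq2$ and a filter $m_0$ on the unit circle $\T$, the
average in question is the wavelet Galerkin operator, or Ruelle
operator,
$$Rf(z)=R_{m_0,m_0}f(z)=\frac1N\sum_{w^N=z}|m_0(w)|^2f(w),\quad(z\in\T).$$
Our standing assumptions are those of \cite{Dut04}:
\begin{gather}
m_0\text{ is Lipschitz},\label{lip}\\
\text{the zero set of }m_0\text{ is finite},\label{zeros}\\
R1=1,\label{qmf}\\
m_0(1)=\sqrt N.\label{low}
\end{gather}

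Such a filter determines a scaling function, whose integer translates
may fail to be orthonormal. Lawton's criterion (\cite{Law91}) detects
the failure by a nonconstant continuous fixed point of $R$. Cohen's
criterion (\cite{Co90}) detects it by a periodic orbit of
$z\mapsto z^N$, other than $\{1\}$, on which $|m_0|=\sqrt N$. The main
result of \cite{Dut04}, Theorem 2.17 (we use the numbering of the arXiv
version), makes the link explicit. Each point $c$ of such an orbit,
including $c=1$, carries a periodized infinite product $g_c$. For
$|\lambda|=1$, the continuous solutions of $Rh=\lambda h$ are spanned
by the functions
$$g_{z_1}+\lambda^{-1}g_{z_2}+\dots+\lambda^{1-p}g_{z_p},$$
where $\{z_1,\dots,z_p\}$ runs over those of the orbits for which
$\lambda^p=1$.

The proof in \cite{Dut04} turns eigenfunctions into intertwiners of
representations of a $C^*$-algebra, by means of \cite{Jor01} and
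\cite{Dut02}, and then computes these intertwiners. It also takes three
substantial facts from \cite{BraJo}: the spectral decomposition of $R$
on Lipschitz functions, the regularity of the periodized products, and
the dimension of the fixed space. There are routes to the fixed space
that avoid representations. Conze and Raugi \cite{CoRa90} use a Markov
chain and martingale convergence, and Herv\'e \cite{Her94} uses
quasi-compactness. Dutkay and Jorgensen \cite{DuJo06} obtain the
harmonic function of a cycle from measures on a space of paths, for a
much larger class of maps. In all the treatments known to us, the
continuity of the eigenfunctions rests on separate regularity
estimates.

The proof below needs none of these tools, because it takes the steps
in a different order. The $g_c$ are sums of nonnegative continuous
terms, so they are lower semicontinuous. That is enough for a minimum
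principle, which gives
\begin{equation}\label{unity}
\sum_c g_c=1.
\end{equation}
Each $g_c$ is then $1$ minus the sum of the others, so it is also upper
semicontinuous. A second use of the same principle shows that every
eigenfunction $h$ equals $\sum_ch(c)g_c$. Thus \eqref{unity}, which
\cite{Dut04} deduces from continuity and the dimension count, is proved
first and leads to both.

Several ingredients are borrowed. The functions $g_c$ are those of
\cite{Dut04}. Following an extremum along preimages of positive weight,
and ending either in a cycle or in a dense set, is a classical argument
for continuous functions; see \cite{Kea72}, \cite{CoRa90},
\cite[Section 6.3]{Dau92} and \cite{DuJo06}. Truncation is the usual
way to bound the infinite products (\cite{Co90}, \cite{DGH00}).
Semicontinuous functions were applied to Markov operators by Foguel
\cite{Fog69} and Jamison \cite{Jam70}. Kornfeld and Lin \cite{KoLi97}
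and Verbitskiy \cite{Ver26} obtain continuous solutions from
semicontinuous envelopes and a minimum principle. They assume
irreducibility, which always fails here since $Rf(1)=f(1)$. What we
have not found in the literature is the derivation of continuity from
\eqref{unity}, and the short proof that results.

The whole proof consists of Lemma \ref{min}, Proposition \ref{part} and
Theorem \ref{main}. The three corollaries after it are not needed for
the theorem. They recover the accompanying results of \cite{Dut04} on
spectral projections, Lipschitz regularity and representations.

\section{Peripheral spectral analysis}

Put $W=|m_0|^2/N$. By \eqref{qmf},
$$Rf(z)=\sum_{w^N=z}W(w)f(w),\qquad\sum_{w^N=z}W(w)=1,\quad(z\in\T).$$
The first formula makes sense for an arbitrary function $f$ on $\T$,
and $R$ preserves pointwise inequalities and pointwise limits. The word
``periodic'' will refer to the map $z\mapsto z^N$.

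\begin{definition}
An \emph{$m_0$-cycle} of length $p$ is a set $C=\{z_1,\dots,z_p\}$ of
$p$ distinct points of $\T$ with $z_k^N=z_{k+1}$ and $W(z_k)=1$ for all
$k$, indices being read modulo $p$. Let $F$ be the union of all
$m_0$-cycles. For $c\in F$ and $j\in\Z$, let $c_j$ be the point $j$
steps after $c$ on its cycle, so that $c_0=c$ and $c_{j+1}=c_j^N$.
\end{definition}

The map $c\mapsto c^N$ permutes $F$, and $1\in F$ by \eqref{low}. If
$c\in F$, then $W(c)=1$, so $W$ vanishes at the other $N$-th roots of
$c^N$. In particular $W(e^{2\pi i/N}c)=0$, so $F$ is finite by
\eqref{zeros}. It also follows that, for every function $f$,
\begin{equation}\label{onF}
Rf(c^N)=f(c),\quad(c\in F).
\end{equation}

\begin{lemma}[Minimum principle]\label{min}
If $u:\T\to\R$ is lower semicontinuous and $Ru\leq u$, then $u$ attains
its minimum at a point of $F$.
\end{lemma}

\begin{proof}
The set $K$ where $u$ attains its minimum is closed and nonempty. For
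$z\in K$ the average $Ru(z)$ is at most $\min u$. Hence
\begin{equation}\label{inv}
z\in K,\quad w^N=z,\quad W(w)>0\quad\Longrightarrow\quad w\in K.
\end{equation}

Suppose that all points of $K$ are periodic, and let $z\in K$. The only
periodic $N$-th root of $z$ is its predecessor $w$ on its orbit. By
\eqref{inv} the other roots have weight $0$, so $W(w)=1$ and $w\in K$.
Repeating this around the orbit gives $z\in F$.

Suppose instead that some $z\in K$ is not periodic. Then the sets
$E_n=\{w\,|\,w^{N^n}=z\}$, $n\geq0$, are pairwise disjoint. By
\eqref{zeros} there is an $n_0$ such that $W>0$ on $E_n$ for all
$n>n_0$. Every point has an $N$-th root of positive weight, so by
\eqref{inv} $K$ contains a point $y\in E_{n_0}$. By \eqref{inv} again,
$K$ contains all $N^k$-th roots of $y$ for all $k\geq1$. These are
dense, so $K=\T$, and $1\in K\cap F$.
\end{proof}

We turn to the functions from which the eigenfunctions are built. For
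$c\in F$, $x\in\R$ and $z\in\T$, set
\begin{equation}\label{defg}
\varphi_c(x)=\prod_{j=1}^\infty
\frac{m_0\bigl(c_{-j}e^{ix/N^j}\bigr)}{m_0(c_{-j})},\qquad
g_c(z)=\sum_{x\in\R,\ ce^{ix}=z}|\varphi_c(x)|^2\in[0,\infty].
\end{equation}
If $c$ is the point $z_k$ of a cycle $C$ of length $p$, grouping the
factors in blocks of $p$ shows that these are the functions
$\varphi_{k,m_0,C}$ and $g_{k,m_0,C}$ of
\cite[Proposition 2.13]{Dut04}.

The $j$-th factor has modulus at most $1$, and it is $1+O(|x|N^{-j})$
by \eqref{lip}. So the product converges locally uniformly,
$\varphi_c$ is continuous, $|\varphi_c|\leq1$ and $\varphi_c(0)=1$.
Splitting off the first factor of $\varphi_{c^N}(Nx)$ gives the scaling
equation
\begin{equation}\label{scal}
m_0(c)\,\varphi_{c^N}(Nx)=m_0(ce^{ix})\,\varphi_c(x).
\end{equation}

\begin{proposition}\label{part}
The functions $g_c$, $c\in F$, are finite, and:
\begin{enumerate}
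\item $Rg_c=g_{c^N}$, and $g_c(d)=\delta_{cd}$ for $d\in F$;
\item $\sum_{c\in F}g_c=1$;
\item each $g_c$ is continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $t>0$, let $g_c^t$ be the finite sum obtained by keeping only
the terms with $|x|<t$ in \eqref{defg}. Put $G^t=\sum_cg_c^t$ and
$G=\sum_cg_c$. By \eqref{scal},
$W(ce^{ix})|\varphi_c(x)|^2=|\varphi_{c^N}(Nx)|^2$, so
\begin{equation}\label{trunc}
Rg_c^t(z)=\sum_{|x|<t,\ c^Ne^{iNx}=z}|\varphi_{c^N}(Nx)|^2
=g_{c^N}^{Nt}(z),\qquad RG^t=G^{Nt}.
\end{equation}
Choose $\delta>0$ so small that $(c,x)\mapsto ce^{ix}$ is injective on
$F\times(-\delta,\delta)$. Then the sum $G^\delta(z)$ has at most one
term, so $G^\delta\leq1$. Hence $G^{N^n\delta}=R^nG^\delta\leq1$ for
all $n$, and $G\leq1$. Letting $t\to\infty$ in \eqref{trunc} gives
$Rg_c=g_{c^N}$. Since $g_d(d)\geq|\varphi_d(0)|^2=1$ and $G(d)\leq1$,
we get $g_c(d)=\delta_{cd}$.

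(ii) The series $g_c(ce^{ix})=\sum_{l\in\Z}|\varphi_c(x+2\pi l)|^2$ has
nonnegative continuous terms. So each $g_c$ is lower semicontinuous,
and so is $G$. By (i), $RG=G$ and $G=1$ on $F$. Lemma \ref{min} gives
$G\geq1$, hence $G=1$.

(iii) The lower semicontinuous function $g_c$ equals
$1-\sum_{d\neq c}g_d$, which is upper semicontinuous.
\end{proof}

We can now prove Theorems 2.15 and 2.17 of \cite{Dut04}.

\begin{theorem}\label{main}
Assume \eqref{lip}--\eqref{low} and let $|\lambda|=1$. For each
$m_0$-cycle $C=\{z_1,\dots,z_p\}$ with $\lambda^p=1$, put
$$h_C^\lambda=\sum_{k=1}^p\lambda^{1-k}g_{z_k}.$$
These functions form a basis of $\{h\in C(\T)\,|\,Rh=\lambda h\}$, and
the coefficient of $h_C^\lambda$ in the expansion of $h$ is $h(z_1)$.
In particular, $\lambda$ is an eigenvalue of $R$ on $C(\T)$ if and only
if $\lambda^p=1$ for the length $p$ of some $m_0$-cycle.
\end{theorem}

\begin{proof}
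By Proposition \ref{part}, $h_C^\lambda$ is continuous and
$Rh_C^\lambda=\lambda h_C^\lambda$. It equals $\lambda^{1-k}$ at $z_k$
and $0$ on the other cycles, so the $h_C^\lambda$ are linearly
independent.

Let $h\in C(\T)$ satisfy $Rh=\lambda h$. On any $m_0$-cycle
$\{z_1,\dots,z_p\}$, \eqref{onF} reads $\lambda h(z_{k+1})=h(z_k)$.
Thus $h(z_k)=\lambda^{1-k}h(z_1)$, and taking $k=p+1$ shows that $h$
vanishes on the cycle unless $\lambda^p=1$. Therefore
$$v=h-\sum_{C=\{z_1,\dots,z_p\},\ \lambda^p=1}h(z_1)\,h_C^\lambda$$
vanishes on $F$. It is continuous and $Rv=\lambda v$, so
$|v|=|Rv|\leq R|v|$. Lemma \ref{min}, applied to $u=-|v|$, gives $v=0$.
\end{proof}

\begin{remark}
For $\lambda=1$, the theorem says that a continuous fixed point $h$ is
constant on each cycle and that $h=\sum_C(h|_C)\,h_C^1$. So a
nonnegative $h$ that equals $1$ on $C$ dominates $h_C^1$, and a
nonnegative $h$ dominated by a multiple of $h_C^1$ is itself such a
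multiple. These are the minimality statements of
\cite[Proposition 2.13]{Dut04}. We also see that the orthonormality
condition $g_1=1$, Cohen's condition $F=\{1\}$ and Lawton's condition
that the fixed space be one-dimensional are equivalent.
\end{remark}

\begin{remark}
So far \eqref{lip} has served only to make
$|\varphi_c(x)|^2=\prod_{j\geq1}W(c_{-j}e^{ix/N^j})$ continuous. If
$g_c$ is defined from this product, the same proof works with
\eqref{lip} replaced by the continuity of $W$ and
$$\sum_{j\geq1}\ \sup_{|x|\leq N^{-j}}\bigl(1-W(ce^{ix})\bigr)<\infty,
\quad(c\in F).$$
No modulus of continuity is needed away from the cycles. Continuity of
$W$ alone is not enough: \cite[Theorem 2(iii)]{DGH00} constructs a
continuous weight with three zeros for which $g_1$ is discontinuous.
\end{remark}

The truncations $G^t$ also control the iterates of $R$. This yields the
formula for the spectral projections in \cite[Corollary 2.18]{Dut04}.

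\begin{corollary}\label{conv}
For every $f\in C(\T)$,
\begin{equation}\label{iter}
\Bigl\|R^nf-\sum_{c\in F}f(c)\,g_{c_n}\Bigr\|_\infty\to0
\quad\text{as }n\to\infty.
\end{equation}
For $|\lambda|=1$, the means $\frac1M\sum_{n=1}^M\lambda^{-n}R^nf$
converge uniformly to
$$T_\lambda f=\sum_{C=\{z_1,\dots,z_p\},\ \lambda^p=1}
\Bigl(\frac1p\sum_{k=1}^p\lambda^{k-1}f(z_k)\Bigr)h_C^\lambda.$$
\end{corollary}

\begin{proof}
The function $v=f-\sum_cf(c)g_c$ is continuous and vanishes on $F$, and
\eqref{iter} says that $\|R^nv\|_\infty\to0$. Given $\varepsilon>0$,
choose $t>0$ such that $|v|\leq\varepsilon$ on the arcs
$\{ce^{ix}\,|\,|x|<t\}$, $c\in F$. Off these arcs $G^t=0$, so
$|v|\leq\varepsilon+\|v\|_\infty(1-G^t)$ on $\T$. By \eqref{trunc},
$$|R^nv|\leq\varepsilon+\|v\|_\infty\bigl(1-G^{N^nt}\bigr).$$
Each $G^s$ is lower semicontinuous, because
$|\varphi_c|^2\chi_{(-s,s)}$ is. The open sets
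$\{G^s>1-\varepsilon\}$ increase with $s$ and cover $\T$, since $G=1$.
So they equal $\T$ for large $s$, and
$\|R^nv\|_\infty\leq\varepsilon(1+\|v\|_\infty)$ for large $n$.

On a cycle $C=\{z_1,\dots,z_p\}$, the sequence
$\lambda^{-n}g_{z_{k+n}}$ is multiplied by $\lambda^{-p}$ when $n$
increases by $p$. Its means therefore tend to $0$ if $\lambda^p\neq1$,
and to $p^{-1}\lambda^{k-1}h_C^\lambda$ if $\lambda^p=1$. Together with
\eqref{iter}, this gives the formula for $T_\lambda f$.
\end{proof}

\begin{corollary}
Each $g_c$ is Lipschitz. If $m_0$ is a trigonometric polynomial, so is
each $g_c$. The same holds for all the eigenfunctions in Theorem
\ref{main}.
\end{corollary}

\begin{proof}
Choose a trigonometric polynomial $f$ with $f(d)=\delta_{cd}$ for
$d\in F$, and let $p$ be the length of the cycle of $c$. By
\eqref{iter}, $R^{np}f\to g_c$ uniformly. Write $L$ for the Lipschitz
constant with respect to arc length. For Lipschitz $u$, the formula
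$Ru(e^{ix})=\sum_{l=0}^{N-1}(Wu)(e^{i(x+2\pi l)/N})$ gives
$$L(Ru)\leq\frac1NL(u)+L(W)\|u\|_\infty,\qquad
\widehat{Ru}(k)=N\,\widehat{Wu}(Nk).$$
Since $\|R^nf\|_\infty\leq\|f\|_\infty$, the first relation shows that
$L(R^nf)$ is bounded, so $g_c$ is Lipschitz. If $W$ and $f$ are
trigonometric polynomials of degree at most $D$, the second shows that
so is every $R^nf$, and hence so is $g_c$.
\end{proof}

Finally, the representation of \cite[Theorem 2.16]{Dut04}, a step
towards the main theorem there, becomes a consequence of
\eqref{unity}. Give $F\times\R$ the product of counting measure and
$dx/2\pi$. For $\xi\in L^2(F\times\R)$ and $f\in L^\infty(\T)$, put
$$U\xi(c,x)=m_0(c)\,\xi(c^N,Nx),\qquad
\pi(f)\xi(c,x)=f(ce^{ix})\,\xi(c,x),$$
and let $\varphi(c,x)=\varphi_c(x)$. The operator $U$ is unitary. If
$M_\psi$ denotes multiplication by $\psi\in L^\infty(F\times\R)$, then
$UM_\psi U^{-1}$ is multiplication by $\psi(c^N,Nx)$. In particular
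$U\pi(f)U^{-1}=\pi(f(z^N))$.

\begin{corollary}
The function $\varphi$ is a cyclic vector for the $*$-algebra generated
by $U$ and the $\pi(f)$. With $\mu$ the normalized Haar measure, it
satisfies
$$U\varphi=\pi(m_0)\varphi,\qquad
\langle\varphi\,|\,\pi(f)\varphi\rangle=\int_\T f\,d\mu.$$
The commutant of this algebra consists of the $M_\psi$ with
$\psi(c^N,Nx)=\psi(c,x)$ a.e. In particular, it splits as a direct sum
over the cycles.
\end{corollary}

\begin{proof}
Periodization and $G=1$ give $\|\varphi\|=1$ and
$\langle\varphi\,|\,\pi(f)\varphi\rangle=\int fG\,d\mu=\int f\,d\mu$.
The equation for $U\varphi$ is \eqref{scal}.

The operator $U^{-n}\pi(f)U^n$ is multiplication by
$f(c_{-n}e^{ix/N^n})$. With $\delta$ as in the proof of Proposition
\ref{part}, the map $(c,x)\mapsto c_{-n}e^{ix/N^n}$ is injective on
$F\times(-N^n\delta,N^n\delta)$. On this set a given
$\psi\in L^\infty(F\times\R)$ therefore agrees with such a multiplier,
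with $\|f\|_\infty\leq\|\psi\|_\infty$. So every $M_\psi$ is a strong
limit of elements of the algebra. On a $\sigma$-finite measure space,
a bounded operator on $L^2$ that commutes with all multiplication
operators is itself one (\cite[Theorem IX.6.6]{Con90}). Hence the
commutant consists of the $M_\psi$ that commute with $U$, as stated.

The projection onto the cyclic subspace of $\varphi$ is such an
$M_\psi$, and $\psi\varphi=\varphi$. Since $\varphi\neq0$ near
$F\times\{0\}$, we have $\psi=1$ a.e.\ there. The relation
$\psi(c^N,Nx)=\psi(c,x)$ then gives $\psi=1$ a.e., so $\varphi$ is
cyclic.
\end{proof}

\end{document}
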